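\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Equations of Mixed Type]{A Short Proof of the Chen--Safonov Theorem on Equations of Mixed Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Safonov showed that the parabolic equation
\[ p\,u_t=(a\,u_x)_x, \]
in which $p(t,x)$ and $a(t,x)$ lie between two positive constants, admits neither a H\"older estimate nor a Harnack inequality depending on these constants alone. We give a short proof of their theorem, for the same operators and under the same hypothesis. A first order ordinary differential equation provides one exact solution $w$. The chain rule for $g(w)$ and the maximum principle then show that every smooth compactly supported function of $t$ alone is a limit of solutions. We also give a counterexample in elementary functions, and treat the elliptic case by direct integration. Bibliography: 17 titles.
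\end{abstract}

\maketitle

\section{Introduction}\label{S1}

There are two classical regularity theories for second order parabolic equations with measurable coefficients. The first is due to De Giorgi \cite{DG}, Nash \cite{N}, and Moser \cite{M1,M2}, and concerns the \emph{divergence form}
\begin{equation}\label{D}\tag{D}
 -\pa_tu+D_i(a_{ij}D_ju)=0.
\end{equation}
The second is due to Krylov and Safonov \cite{KS}, and concerns the \emph{nondivergence form}
\begin{equation}\label{ND}\tag{ND}
 -\pa_tu+a_{ij}D_{ij}u=0.
\end{equation}
Repeated indices are summed from $1$ to $n$. Both theories ask only that, for some $\nu\in(0,1]$,
\begin{equation}\label{U}\tag{U}
 a_{ij}\xi_i\xi_j\ge\nu|\xi|^2\quad(\xi\in\bR^n),\qquad \sum_{i,j}a_{ij}^2\le\nu^{-2},
\end{equation}
and both lead to the two theorems below. For $Y=(s,y)\in\bR^{n+1}$ and $r>0$, we write
\begin{equation}\label{1.1}
 C_r(Y):=(s-r^2,s)\times\{x:\ |x-y|<r\},\qquad Y_r:=(s-2r^2,y).
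\end{equation}

\begin{theorem}[Harnack inequality]\label{T1.1}
There is $N=N(n,\nu)$ such that every solution $u\ge0$ of \eqref{D} or \eqref{ND} in $C_{2r}(Y)$ satisfies
\begin{equation}\label{1.2}
 \sup_{C_r(Y_r)}u\le N\inf_{C_r(Y)}u.
\end{equation}
\end{theorem}

\begin{theorem}[H\"older estimate]\label{T1.2}
There is $\alpha=\alpha(n,\nu)>0$ such that every bounded solution of \eqref{D} or \eqref{ND} in $C_r(Y)$ satisfies
\begin{equation}\label{1.3}
 \osc_{C_\rho(Y)}u\le\Big(\frac{2\rho}{r}\Big)^{\alpha}\osc_{C_r(Y)}u,\qquad 0<\rho\le r.
\end{equation}
\end{theorem}

These conclusions are lost when the two forms are combined. Ferretti and Safonov \cite[Example 1.7]{FS} gave a one-dimensional counterexample for the elliptic equation
\begin{equation}\label{1.4}
 D_i(a^1_{ij}D_ju)+a^2_{ij}D_{ij}u=0.
\end{equation}
The parabolic equation
\begin{equation}\label{1.5}
 -p\,\pa_tu+D_i(a_{ij}D_ju)=0,\qquad \nu\le p\le\nu^{-1},
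\end{equation}
retains both estimates if $p=p(t)$, when it reduces to \eqref{D}, and also if $p=p(x)$, see \cite{PE,FS}. The main result of Chen and Safonov \cite[Theorem 4.2]{CS} is that both fail for $p=p(t,x)$, already for $n=1$. Their coefficients are periodic functions of $\ve^{-2}t+\ve^{-1}x$, and their hypothesis is that a certain averaged drift $b^0$ is not zero.
\smallskip

The proof in \cite{CS}, which is the only one known to us, has three stages. A Fredholm alternative for second order periodic equations supplies two correctors. An asymptotic expansion with these correctors, in the tradition of Freidlin \cite{F}, shows that solutions are transported with a speed of order $\ve^{-1}$. Finally, a narrow bump is sent across a cylinder. This last stage involves an extension of the solution to negative times, as well as a reflection, a translation, and a rescaling.
\smallskip

We keep the operators $L^\ve$ and the hypothesis of \cite{CS}, and simplify each stage. Section \ref{S2} disposes of the elliptic equation \eqref{1.4} and is independent of the rest. In Section \ref{S3}, a \emph{first order} equation gives an exact solution $w$ of $L^\ve w=0$ which stays within $\ve$ of a linear function $x+c\ve^{-1}t$. In Section \ref{S4}, the expansion and all its remainder terms are replaced by the identity
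\[ L^\ve g(w)=a^\ve w_x^2\,g''(w). \]
We apply it with a very \emph{wide} profile, $g(x)=\varphi(\ve x/c)$, and obtain solutions which converge to an arbitrarily prescribed function $\varphi(t)$. Both parts of the theorem follow at once, in any given cylinder and for all small $\ve$. The whole proof consists of Lemmas \ref{L3.1}, \ref{L3.2} and Theorems \ref{T4.1}, \ref{T4.2}. If one only wants some counterexample for \eqref{1.5}, then even the maximum principle can be avoided, see Remark \ref{R4.3}. No result of \cite{CS} is used. Their Fredholm alternatives are not needed here, and we do not reprove them.
\smallskip

The choice of coefficients and the idea that a large drift destroys regularity belong to Chen and Safonov. Such a drift has also been studied in the physics of modulated media \cite{TPB,TL}. Taking an exact solution as a new coordinate is a well known device. It appears as the scale function of a one-dimensional diffusion, as Zvonkin's transformation \cite{Z}, and as harmonic coordinates in homogenization \cite{Ko}. Compositions with such coordinates serve as approximate solutions in Allaire and Brizzi \cite{AB} and, for \eqref{D}, in Owhadi and Zhang \cite{OZ}. What we add is the use of this device for \eqref{1.5}, the approximation of functions of $t$, and the example in closed form.
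\smallskip

BASIC NOTATIONS:
\begin{itemize}
\item[] $\bS$ is the class of smooth functions on $\bR^1$ with period $1$.
\item[] $\av f:=\int_0^1f(z)\,dz$, $\quad\|f\|:=\sup|f|$, $\quad\osc f:=\sup f-\inf f$.
\item[] Subscripts $t$ and $x$ denote derivatives. In Sections \ref{S2}--\ref{S4}, all solutions are classical, and $N$ denotes various constants independent of $\ve$.
\end{itemize}

\section{Mixed type equations in the elliptic case}\label{S2}

In one dimension, \eqref{1.4} can be integrated. The following quantitative form of \cite[Theorem 2.5]{CS} is a direct calculation in the spirit of \cite[Example 1.7]{FS}.

\begin{theorem}\label{T2.1}
Let $a,b\in\bS$, $a>0$, and $\gamma:=\av{b/a}>0$. For $\ve>0$, let $u_\ve$ solve
\begin{equation}\label{2.1}
 a(x/\ve)\,u_\ve''+\ve^{-1}b(x/\ve)\,u_\ve'=0,\qquad u_\ve(0)=0,\quad u_\ve(1)=1.
\end{equation}
Then $\,0\le 1-u_\ve(x)\le e^{-\gamma\lfloor x/\ve\rfloor}\,$ for $\,0\le x\le1$.
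\end{theorem}

\begin{proof}
The derivative $u_\ve'(x)$ is a positive multiple of $\exp\big(-\int_0^{x/\ve}(b/a)\,dz\big)$. Hence a shift of $x$ by $\ve$ multiplies it by $e^{-\gamma}$. With $k:=\lfloor x/\ve\rfloor$, we get
\[ 0\le 1-u_\ve(x)=\int_x^1u_\ve'=e^{-\gamma k}\int_{x-k\ve}^{1-k\ve}u_\ve'\le e^{-\gamma k}.\qedhere\]
\end{proof}

\begin{corollary}\label{C2.2}
Let $a_1,a_2\in\bS$ be positive, let the functions $a_j(|x|)$ be smooth, and suppose that
\begin{equation}\label{2.2}
 \av{a_1'/(a_1+a_2)}>0.
\end{equation}
Put $a_j^\ve(x):=a_j(|x|/\ve)$. As $\ve\to0^+$, the solutions of
\[ (a_1^\ve u_\ve')'+a_2^\ve u_\ve''=0\quad\text{in }(-1,1),\qquad u_\ve(\pm1)=\pm1, \]
converge to $\sign x$, uniformly on $\{\delta\le|x|\le1\}$ for each $\delta\in(0,1)$.
\end{corollary}

\begin{proof}
The coefficients are even, so $u_\ve$ is odd by uniqueness. On $[0,1]$ it therefore solves \eqref{2.1} with $a:=a_1+a_2$ and $b:=a_1'$.
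\end{proof}

\begin{remark}\label{R2.3}
The functions $u_\ve$ have no common modulus of continuity at $0$. The solutions $1+u_\ve\ge0$ equal $1$ at $x=0$ and tend to $0$ for $x<0$, which rules out a uniform Harnack inequality. For an example with coefficients as close to $1$ as we wish, take a nonzero $\zeta\in\bS$ which vanishes near $0$ and is small in $C^1$, and set
\[ a_1:=1+\zeta,\qquad a_2:=\frac{2}{1+\zeta'}-a_1. \]
The average in \eqref{2.2} is then $\frac12\av{(\zeta')^2}>0$.
\end{remark}

\begin{remark}\label{R2.4}
In \cite[Corollary 2.6]{CS}, the functions $a_j$ are required to be both even and periodic. Read literally, this makes $a_1'/(a_1+a_2)$ odd, so that its average is zero. The even reflection $a_j(|x|/\ve)$ above removes this difficulty.
\end{remark}

\section{Existence of almost linear solutions to parabolic equations}\label{S3}

Fix positive functions $p,a\in\bS$. For $\ve>0$, the operators of \cite{CS} are
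\begin{equation}\label{3.1}
 L^\ve u:=-p^\ve u_t+(a^\ve u_x)_x,
\end{equation}
where
\[ p^\ve:=p(z_\ve),\qquad a^\ve:=a(z_\ve),\qquad z_\ve:=\ve^{-2}t+\ve^{-1}x. \]
Their drift is described in \cite{CS} by the constants
\begin{equation}\label{3.2}
 p^0:=\av{pv},\qquad b^0:=\av{a'v},\qquad c:=b^0/p^0,
\end{equation}
where $v\in\bS$ solves
\begin{equation}\label{3.3}
 (av'+pv)'=0,\qquad\av v=1.
\end{equation}
Our construction uses only the function $h$ in the next lemma. The function $v$ serves to identify the constant $c$.

\begin{lemma}\label{L3.1}
(I) The problem \eqref{3.3} has exactly one solution $v\in\bS$, and $v>0$.

(II) There is a positive function $h\in\bS$ such that
\begin{equation}\label{3.4}
 (ah)'=p\,(h-1).
\end{equation}
For any such function, $\,c=1-1/m$, where $m:=\av h$.
\end{lemma}

\begin{proof}
Let $Q$ be a primitive of $p/a$. Since $Q'$ is positive and periodic, the integrals
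\[ v_1(z):=\int_{-\infty}^z\frac{e^{Q(\sigma)-Q(z)}}{a(\sigma)}\,d\sigma,\qquad
 h(z):=\frac1{a(z)}\int_z^\infty e^{Q(z)-Q(\sigma)}p(\sigma)\,d\sigma \]
converge and define positive functions in $\bS$. Differentiating, we get $av_1'+pv_1=1$ and \eqref{3.4}.

The equation in \eqref{3.3} says that $av'+pv$ is a constant $\kappa$. Thus $v=\kappa v_1+Ce^{-Q}$, which is periodic only for $C=0$. This proves (I), with $v=v_1/\av{v_1}$. Finally, we average the two identities
\[ av'+pv=\kappa,\qquad (ahv)'=p(h-1)v+ahv'=\kappa h-pv. \]
The first gives $\kappa=p^0-b^0$, and the second gives $\kappa m=p^0$. Hence $1/m=1-c$.
\end{proof}

\begin{lemma}\label{L3.2}
The function
\begin{equation}\label{3.5}
 w^\ve(t,x):=\frac{\ve}{m}\int_0^{z_\ve}h(\sigma)\,d\sigma-\frac{t}{m\ve}
\end{equation}
satisfies on $\bR^2$
\begin{equation}\label{3.6}
 L^\ve w^\ve=0,\qquad w^\ve_x=\frac{h(z_\ve)}{m},\qquad |w^\ve-(x+c\ve^{-1}t)|\le\ve.
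\end{equation}
\end{lemma}

\begin{proof}
We have $w^\ve_x=h(z_\ve)/m$ and $w^\ve_t=(h(z_\ve)-1)/(m\ve)$, so the equality $L^\ve w^\ve=0$ is just \eqref{3.4}. Since $c=1-1/m$,
\[ w^\ve-(x+c\ve^{-1}t)=\ve\,\big(H(z_\ve)-z_\ve\big),\qquad\text{where}\quad H(z):=\frac1m\int_0^zh(\sigma)\,d\sigma. \]
The function $H$ increases and fixes every integer. Therefore $|H(z)-z|\le1$.
\end{proof}

\begin{remark}\label{R3.3}
By Lemma \ref{L3.1}, the condition $b^0\ne0$ is equivalent to $\av h\ne1$. For an example, let $0<\eta<1$ and
\begin{equation}\label{3.7}
\begin{gathered}
 h(z):=1+\eta\cos2\pi z+\eta^2\cos^22\pi z,\\
 p(z):=\frac1{1+\eta\cos2\pi z},\qquad a(z):=\frac{1}{h(z)}\Big(1+\frac{\eta}{2\pi}\sin2\pi z\Big).
\end{gathered}
\end{equation}
These functions are positive, both sides of \eqref{3.4} equal $\eta\cos2\pi z$, and $\av h=1+\eta^2/2$. Thus $b^0\ne0$, while $p$ and $a$ tend to $1$ uniformly as $\eta\to0^+$.
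\end{remark}

\section{Mixed type equations in the parabolic case}\label{S4}

For fixed $\ve$, the coefficients of $L^\ve$ are bounded together with all their derivatives, and $p^\ve,a^\ve$ are bounded away from zero. We use two textbook facts about such operators, see \cite[Ch.~1--2]{Fr} or \cite{LSU}. They concern functions which are continuous on a half-plane $\{t\ge t_0\}$ and of class $C^{1,2}$ in its interior.
\begin{itemize}
\item[(a)] \emph{Solvability.} For $f\in C_0^\infty(\bR^1)$, the Cauchy problem $L^\ve u=0$, $u(t_0,\cdot)=f$, has a bounded solution.
\item[(b)] \emph{Maximum principle.} If $V$ is bounded above, $L^\ve V\ge0$, and $V(t_0,\cdot)\le0$, then $V\le0$.
\end{itemize}

For $t_0=0$, the next statement is \cite[Theorem 4.1]{CS}, with the dependence on $g$ made explicit. This is what will allow $g$ to vary with $\ve$.

\begin{theorem}\label{T4.1}
Let $g\in C_0^\infty(\bR^1)$ and $U^\ve(t,x):=g(x+c\ve^{-1}t)$. Let $u^\ve$ be the bounded solution of $L^\ve u^\ve=0$ in $\{t>t_0\}$ which equals $U^\ve$ at $t=t_0$. Then
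\begin{equation}\label{4.1}
 |u^\ve-U^\ve|\le2\ve\,\|g'\|+M\,(t-t_0)\,\|g''\|,\qquad\text{where}\quad M:=\max\frac{ah^2}{m^2p}.
\end{equation}
\end{theorem}

\begin{proof}
By the chain rule and \eqref{3.6},
\[ L^\ve g(w^\ve)=g'(w^\ve)\,L^\ve w^\ve+a^\ve(w^\ve_x)^2g''(w^\ve)=a^\ve(w^\ve_x)^2g''(w^\ve). \]
The other two relations in \eqref{3.6} now give
\begin{equation}\label{4.2}
 |L^\ve g(w^\ve)|\le p^\ve M\|g''\|,\qquad |g(w^\ve)-U^\ve|\le\ve\|g'\|.
\end{equation}
Hence both functions
\[ V_\pm:=\pm\big(u^\ve-g(w^\ve)\big)-\ve\|g'\|-M(t-t_0)\|g''\| \]
satisfy the assumptions of (b), and $V_\pm\le0$. Together with the second inequality in \eqref{4.2}, this yields \eqref{4.1}.
\end{proof}

We can now prove the main theorem, \cite[Theorem 4.2]{CS}.

\begin{theorem}[Chen--Safonov]\label{T4.2}
Let $p,a\in\bS$ be any positive functions with $b^0\ne0$. Fix $Y=(s,y)\in\bR^2$, $r>0$, and $\delta\in(0,1)$. Then the following holds for all sufficiently small $\ve>0$.
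\smallskip

(I) The equation $L^\ve u^\ve=0$ has a solution in $C_{2r}(Y)$ with $0\le u^\ve\le1$ and
\begin{equation}\label{4.3}
 \osc_{C_{\delta r}(Y)}u^\ve\ge1-\delta\ge(1-\delta)\osc_{C_r(Y)}u^\ve.
\end{equation}

(II) It also has a solution in $C_{2r}(Y)$ with $0\le u^\ve\le1$ and
\begin{equation}\label{4.4}
 \sup_{C_r(Y)}u^\ve\le\delta,\qquad\inf_{C_r(Y_r)}u^\ve\ge1-\delta.
\end{equation}

Consequently, neither \eqref{1.3} nor \eqref{1.2} holds for the operators $L^\ve$ with constants $\alpha>0$, $N$ independent of $\ve$.
\end{theorem}

\begin{proof}
Let $\varphi\in C_0^\infty(\bR^1)$, $0\le\varphi\le1$. Since $c\ne0$, we may apply Theorem \ref{T4.1} with
\[ g(x):=\varphi(\ve x/c),\qquad t_0:=s-4r^2. \]
Then $U^\ve=\varphi(t+\ve x/c)$, and $0\le u^\ve\le1$ by (b). Moreover, $\|g'\|\le N\ve$ and $\|g''\|\le N\ve^2$, so \eqref{4.1} gives $|u^\ve-U^\ve|\le N\ve^2$ on $C_{2r}(Y)$. Therefore
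\begin{equation}\label{4.5}
 u^\ve(t,x)\to\varphi(t)\quad\text{uniformly on }C_{2r}(Y)\quad\text{as }\ve\to0^+.
\end{equation}
For (I), choose $\varphi$ which takes both values $0$ and $1$ in $(s-\delta^2r^2,s)$. For (II), choose $\varphi=1$ on $[s-3r^2,s-2r^2]$ and $\varphi=0$ on $[s-r^2,s]$.

For these solutions, \eqref{1.3} would give $1-\delta\le(2\delta)^\alpha$, and \eqref{1.2} would give $1-\delta\le N\delta$. Both inequalities are false for small $\delta$.
\end{proof}

\begin{remark}[A counterexample in closed form]\label{R4.3}
If the coefficients may be changed slightly, then (a) and (b) are not needed. Let $c\ne0$. By \eqref{3.6}, the function $\tau:=\ve w^\ve/c$ solves $L^\ve\tau=0$ and tends to $t$ uniformly on bounded sets. For the coefficients \eqref{3.7}, it is
\[ \tau=t+\Big(1+\frac2{\eta^2}\Big)\ve x+\ve^2\Big(\frac{\sin2\pi z_\ve}{\pi\eta}+\frac{\sin4\pi z_\ve}{4\pi}\Big). \]
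Given a smooth function $\varphi$ whose derivative has no zeros, put
\[ u:=\varphi(\tau),\qquad\lambda:=\frac{\varphi'(t)}{\varphi'(\tau)}. \]
Since $\varphi'(t)$ does not depend on $x$,
\[ \lambda p^\ve u_t=\varphi'(t)\,p^\ve\tau_t=\varphi'(t)\,(a^\ve\tau_x)_x=(\lambda a^\ve u_x)_x. \]
Thus $u$ is an exact solution of \eqref{1.5} with the smooth coefficients $\lambda p^\ve$ and $\lambda a^\ve$. As $\ve\to0^+$, we have $\lambda\to1$ and $u\to\varphi(t)$ uniformly on $C_{2r}(Y)$.

Now take $\varphi(t):=(1+e^{K(t-t_*)})^{-1}$, first with $K$ large and then with $\ve$ small. The solution $u$ satisfies \eqref{4.3} if $t_*=s-\delta^2r^2/2$, and \eqref{4.4} if $t_*=s-3r^2/2$. If $\eta$ was chosen small, both coefficients are as close to $1$ on $C_{2r}(Y)$ as we wish.
\end{remark}

\begin{remark}\label{R4.4}
The hypothesis $b^0\ne0$ is necessary in Theorem \ref{T4.2}(I). Indeed, let $b^0=0$. Then $|w^\ve-x|\le\ve$ and $|w^\ve_t|\le N/\ve$, so that
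\[ |w^\ve(t,x)-w^\ve(t',x)|\le\min\{2\ve,\,N|t-t'|/\ve\}\le(2N|t-t'|)^{1/2}. \]
Also $N^{-1}\le w^\ve_x\le N$. Hence the map $(t,x)\mapsto(t,w^\ve)$ is bi-Lipschitz for the distance $|x-x'|+|t-t'|^{1/2}$, uniformly in $\ve$. The substitution $u=W(t,w^\ve)$ turns $L^\ve u=0$ into
\[ p^\ve W_t=a^\ve(w^\ve_x)^2\,W_{ww}. \]
After division by $p^\ve$, this is \eqref{ND} with $\nu$ independent of $\ve$. Theorem \ref{T1.2} for $W$ gives
\[ \osc_{C_\rho(Y)}u\le N\Big(\frac\rho r\Big)^\alpha\osc_{C_r(Y)}u,\qquad 0<\rho\le r, \]
where $N$ and $\alpha>0$ depend only on $p$ and $a$. This excludes \eqref{4.3} for small $\delta$.
\end{remark}

\begin{thebibliography}{LSU}\itemsep4pt

\bibitem[AB]{AB} G. Allaire and R. Brizzi, \emph{A multiscale finite element method for numerical homogenization}, Multiscale Model. Simul. \textbf{4} (2005), 790--812.

\bibitem[CS]{CS} G. Chen and M. Safonov, \emph{On second order elliptic and parabolic equations of mixed type}, J. Funct. Anal. \textbf{272} (2017), 3216--3237. All references are to the version arXiv:1401.0351.

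\bibitem[DG]{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Natur. (3) \textbf{3} (1957), 25--43.

\bibitem[F]{F} M. I. Freidlin, \emph{Dirichlet's problem for an equation with periodic coefficients depending on a small parameter}, Theory Probab. Appl. \textbf{9} (1964), 121--125.

\bibitem[Fr]{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice Hall, 1964.

\bibitem[FS]{FS} E. Ferretti and M. V. Safonov, \emph{Growth theorems and Harnack inequality for second order parabolic equations}, Contemp. Math. \textbf{277}, Amer. Math. Soc., 2001, 87--112.

\bibitem[Ko]{Ko} S. M. Kozlov, \emph{The method of averaging and walks in inhomogeneous environments}, Russian Math. Surveys \textbf{40}, no. 2 (1985), 73--145.

\bibitem[KS]{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. \textbf{16} (1981), 151--164.

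\bibitem[LSU]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem[M1]{M1} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem[M2]{M2} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134; correction, \textbf{20} (1967), 231--236.

\bibitem[N]{N} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem[OZ]{OZ} H. Owhadi and L. Zhang, \emph{Homogenization of parabolic equations with a continuum of space and time scales}, arXiv:math/0512504.

\bibitem[PE]{PE} F. O. Porper and S. D. Eidelman, \emph{Two-sided estimates of fundamental solutions of second-order parabolic equations, and some applications}, Russian Math. Surveys \textbf{39}, no. 3 (1984), 119--178.

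\bibitem[TL]{TL} M. Touboul, B. Lombard, R. C. Assier, S. Guenneau, and R. V. Craster, \emph{Propagation and non-reciprocity in time-modulated diffusion through the lens of high-order homogenization}, arXiv:2407.08456.

\bibitem[TPB]{TPB} D. Torrent, O. Poncelet, and J.-C. Batsale, \emph{Nonreciprocal thermal material by spatiotemporal modulation}, Phys. Rev. Lett. \textbf{120} (2018), 125501; arXiv:1709.01541.

\bibitem[Z]{Z} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR-Sb. \textbf{22} (1974), 129--149.

\end{thebibliography}
\end{document}
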